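\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\so}{\mathfrak{so}}

\begin{document}

\title{Absolute objects required by tensor descriptions\\ of the Dirac field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rylov eliminated the $\gamma$-matrices from the free Dirac equation in two
and four dimensions and found a constant timelike vector. We consider all
local invertible changes to tensor variables, linear or not, in which the
current remains a vector, in any dimension $d$. We prove that a local
transformation of massive Dirac fields which preserves the current is a
constant internal rotation. It follows that for $d\ge3$ an absolute object is
unavoidable. For one Dirac field, a timelike vector alone suffices only if
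$d\le3$, and a null direction alone suffices exactly if $d=2,3,4,6$. In four
dimensions, a connected group can be a symmetry group of the absolute objects
if and only if it fixes a null direction. The largest dimension of this group
is found for every $d$. The absolute object is never observable, and Lorentz
symmetry is not violated.
\end{abstract}

\section{Introduction}

Whether a covariant equation describes a relativistic system is an old
question. Anderson \cite{A67} approached it by singling out the absolute
objects, that is, the quantities which do not vary from one solution to
another. The symmetries of a covariant equation are then identified with the
transformations which preserve these objects.

This identification refers to a given transformation law of the variables.
For instance, let $\phi$ be a Klein--Gordon field and $f_k$ a constant
timelike vector. The variable $A_k=\phi f_k$ obeys
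\begin{equation}
(\partial_l\partial^l+m^2)A_k=0,\qquad f_kA_l-f_lA_k=0. \label{ex}
\end{equation}
If $A_k$ is transformed as a vector, the system (\ref{ex}) admits only the
Lorentz transformations which fix $f$. Yet it is the relativistic scalar
field. An absolute object found by one change of variables may be a property
of that change only. To learn something about the system, one has to consider
all changes of variables.

Rylov \cite{R01,R04} wrote the free Dirac equation in hydrodynamic variables
and obtained a constant timelike vector $f$. In four dimensions he obtained
also a spacelike vector $z$, which he regarded as fictitious. He concluded
that $f$ is hidden in the $\gamma$-matrices and that the equation is not
relativistic.

Other tensor forms of the Dirac equation are of three kinds. Those of
Whittaker \cite{W37}, Takabayasi \cite{T57} and Elton and Vassiliev
\cite{EV}, and the polar form (see \cite{FC} for a recent account), need no
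preferred vector, but they lose the sign or the constant phase of $\psi$. The
linear forms of Marchuk \cite{M00}, Arminjon and Reifler \cite{AR} and
Akhmeteli \cite{Ak} contain additional constant tensors. Finally, one can pass
to Klein--Gordon fields and declare them scalars \cite{K09}, but then the
Dirac current does not transform as a vector. Pitts \cite{P12} avoids an
absolute object by keeping two-valued spinors. These works study particular
constructions. We know of no earlier result which says what every construction
must contain.

Here this question is answered. Theorem 2 shows that an absolute object is
present in every faithful local tensor description with a vector current, if
$d\ge3$. Theorems 3--5 say which objects suffice and how symmetric they can
be. Thus Rylov's observation is extended from one change of variables to all
of them and to all dimensions. His identification of the object with a
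timelike vector, and his conclusion that relativity fails, have to be
corrected.

\section{Free Dirac equation}

Let the space-time have dimension $d\ge2$ and signature $(+,-,\dots,-)$, and
let $\hbar=c=1$. We consider $N$ Dirac fields of the same mass $m>0$, each with
$2^{[d/2]}$ complex components and the same $\gamma$-matrices. They are
collected in one column $\psi$, and
\begin{equation}
i\gamma^l\partial_l\psi=m\psi,\qquad j^l[\psi]=\bar\psi\gamma^l\psi .
\label{dirac}
\end{equation}
We regard the space $W$ of values of $\psi$ as a real Euclidean space, with
$\langle v,w\rangle={\rm Re}\,v^*w$. Put $\alpha^a=\gamma^0\gamma^a$ for
$a=1,\dots,d-1$, and $B=i\gamma^0$. These operators anticommute with one
another, $(\alpha^a)^2=1$, $B^2=-1$, and (\ref{dirac}) becomes
\begin{equation}
(\partial_0+\alpha^a\partial_a+mB)\psi=0,\qquad j^0=|\psi|^2,\qquad
j^a=\langle\psi,\alpha^a\psi\rangle . \label{ham}
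\end{equation}
Let ${\cal D}$ be the space of all smooth solutions. Smooth data on a plane
$x^0={\rm const}$ determine one solution, and they propagate with speed at
most 1.

Let ${\cal A}$ be the algebra of real-linear operators on $W$ which commute
with all $i\gamma^l$, or equivalently with $\alpha^a$ and $B$. Its orthogonal
elements form the internal group $K$. By the classification of real Clifford
algebras \cite[Ch.~I]{LM},
\begin{equation}
\begin{array}{c|ccc}
d\bmod 8 & 2,3,4 & 1,5 & 6,7,0\\ \hline
{\cal A} & \R(2N) & \C(N) & \HH(N)\\
K & O(2N) & U(N) & Sp(N)
\end{array} \label{K}
\end{equation}
Here $\R(p)$, $\C(p)$, $\HH(p)$ are the algebras of $p\times p$ matrices. The
columns correspond to a charge conjugation with square $+1$, no charge
conjugation, and a charge conjugation with square $-1$.

Let $G=SO_0(1,d-1)$. Its spin double cover $\tilde G$ acts on $W$ and commutes
with ${\cal A}$. The preimage of a subgroup $H\subset G$ is denoted by
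$\tilde H$. If $s\in\tilde G$ covers $h\in G$, spinor and tensor fields
transform by
\[
(s_*\psi)(x)=s\,\psi(h^{-1}x),\qquad (h_*T)(x)=h\,T(h^{-1}x).
\]

We call a map between sets of fields \emph{local} if there is $R>0$ such that
the value of the image at any point $x$ depends only on the original field in
the Euclidean space-time ball of radius $R$ about $x$. Nonlinear differential
operators of any order are local. Compositions of local maps are local. No
continuity or translation invariance is assumed.

A \emph{tensor description} is a bijection $\Phi$ of ${\cal D}$ onto a set
${\cal T}$ of tensor fields (finite collections of tensors), such that $\Phi$
and $\Phi^{-1}$ are local. A subgroup $H\subset G$ is \emph{admissible} if
there is a tensor description for which, for every $h\in H$,
\begin{equation}
h_*{\cal T}={\cal T},\qquad j[U_h\psi]=\omega(h)\,h_*j[\psi],\qquad
\mbox{where}\quad U_h=\Phi^{-1}h_*\Phi . \label{adm}
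\end{equation}
The constant $\omega(h)>0$ allows a change in the normalization of $\psi$.

Suppose that the new equations, and the expression for $j$, are written
covariantly through the new variables, the metric, the Levi-Civita tensor and
some further absolute objects. Then every $h$ which preserves those objects
satisfies (\ref{adm}). So the symmetry group of the absolute objects is always
admissible. We say that an object \emph{suffices} if its whole stabilizer in
$G$ is admissible. The condition on $j$ agrees with \cite{R04}, where the
current is treated as a part of the definition of the system.

\section{Transformations which preserve the current}

Let $F:{\cal D}\to{\cal D}$ be a local map of range $R$, and let
$j[F\psi]=j[\psi]$ for all $\psi$. We shall find $F$ in five steps. The word
``data'' means the values at $x^0=0$. Two subsets of this plane are called
\emph{separated} if their distance exceeds $4R$.

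\emph{Step 1. Interference.} Let the data of $\psi_1$ and $\psi_2$ have
separated supports. A solution in the ball of radius $R$ about
$x=(0,{\bf x})$ is determined by its data within the distance $2R$ of
${\bf x}$. Hence one of the two solutions, say $\psi_2$, vanishes in this
ball. Then $F(\psi_1+\psi_2)(x)=F\psi_1(x)$, and
$|F\psi_2(x)|=|\psi_2(x)|=0$. So the solutions $F(\psi_1+\psi_2)$ and
$F\psi_1+F\psi_2$ have the same data and coincide. Comparing the densities
$j^0$, we obtain at every point $y$
\begin{equation}
\langle F\psi_1(y),F\psi_2(y)\rangle=\langle\psi_1(y),\psi_2(y)\rangle .
\label{pol}
\end{equation}

\emph{Step 2. Propagation inside the light cone.} Fix $y=(t,{\bf y})$ with
$t>14R$. A \emph{cell} is a closed ball of radius $R$ in the initial plane
which lies in the region $|{\bf x}-{\bf y}|<t$. We claim that the solutions
with data supported in a given cell take all values $w\in W$ at $y$.

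The kernel of the Cauchy problem for (\ref{ham}) is
$M=(\partial_0-\alpha^a\partial_a-mB)\Delta$, where $\Delta$ is the
Klein--Gordon solution with data $\Delta=0$, $\partial_0\Delta=\delta$. Put
${\bf r}={\bf y}-{\bf x}$ and $\sigma=t^2-{\bf r}^2$. Inside the future cone
\[
\Delta=\frac12\Big(\frac{m}{2\pi\sqrt\sigma}\Big)^{d/2-1}
J_{1-d/2}(m\sqrt\sigma),\qquad M=2\Delta'\,(t+\alpha^ar^a)-m\Delta B,
\]
where the prime means $d/d\sigma$. The anticommutation relations give
\[
M\,\big[2\Delta'\,(t-\alpha^ar^a)+m\Delta B\big]
=4\sigma\Delta'^2+m^2\Delta^2 .
\]
This number is positive, because the positive zeros of a Bessel function are
simple. So $M$ is invertible. Take the data $\zeta({\bf x})w$, where
$\zeta\ge0$ is smooth, has integral 1 and is concentrated near the centre of
the cell. The map $w\mapsto\psi(y)$ is close to the value of $M$ at the
centre, and is therefore invertible. This proves the claim.

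\emph{Step 3. A matrix at each point.} Take a unit vector ${\bf e}$ and the
three cells with centres ${\bf y}$ and ${\bf y}\pm13R{\bf e}$. Two cells fail
to be separated only if their centres are within $6R$. So any cell is
separated from at least two of these three, and for any two cells there is a
third one separated from both.

Let $O,O'$ be separated cells. Choose solutions $e_\mu$ with data in $O$ and
$e'_\mu$ with data in $O'$, so that $e_\mu(y)=e'_\mu(y)$ is an orthonormal
basis of $W$. By (\ref{pol}),
$\langle Fe_\mu(y),Fe'_\nu(y)\rangle=\delta_{\mu\nu}$, so the vectors
$Fe_\mu(y)$ form a basis. If the data of $\psi$ are separated from $O$, then
$\langle F\psi(y),Fe_\mu(y)\rangle=\langle\psi(y),e_\mu(y)\rangle$. These
equations give
\begin{equation}
F\psi(y)=Q(y)\psi(y), \label{Q}
\end{equation}
with a linear operator $Q(y)$ independent of $\psi$. The operators obtained
from two cells agree, as one sees by applying them to solutions with data in a
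cell separated from both. Thus (\ref{Q}) holds whenever the data of $\psi$ are
separated from some cell. Here $\psi(y)$ takes all values and $j$ is
preserved, so $Q^TQ=1$ and $Q^T\alpha^aQ=\alpha^a$. Hence $Q$ commutes with
all $\alpha^a$.

\emph{Step 4. The matrix is constant.} For points near $y$, the ball $O$ is
still a cell and the $e'_\mu$ still form a basis. The relation
$Fe'_\mu=Qe'_\mu$ shows that $Q$ is smooth. Both $e'_\mu$ and $Qe'_\mu$
satisfy (\ref{ham}), whence
\begin{equation}
\partial_0Q+\sum_b\alpha^b\partial_bQ+m[B,Q]=0 . \label{eqQ}
\end{equation}
Conjugations by the $\alpha^a$ are commuting involutions of the space of
operators. The term $\partial_0Q$ is even under all of them. The term
$\alpha^b\partial_bQ$ is even for $a=b$ and odd otherwise. Only $[B,Q]$ is odd
under all of them, so $[B,Q]=0$. Conjugation of (\ref{eqQ}) by $B$ now gives
$\partial_0Q=0$. The remaining terms have different parities and vanish
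separately. Hence $Q$ is a constant element of $K$ in the region $t>14R$.

\emph{Step 5. Arbitrary solutions.} Let the data of $\psi$ be supported in
$|{\bf x}|\le R_0$, and fix $t>R_0+14R$. For each ${\bf y}$, move the distance
$t-2R$ from ${\bf y}$ away from the origin. The cell with this centre is
separated from the data. By (\ref{Q}), the solutions $F\psi$ and $Q\psi$ agree
on the whole plane $x^0=t$, and therefore everywhere. Finally, any solution
agrees in any given ball with a solution whose data have compact support, and
$F$ is local. We have proved the following statement.

\begin{theorem}
For $m>0$, every local map $F:{\cal D}\to{\cal D}$ which preserves the
current has the form $F\psi=Q\psi$ with a constant $Q\in K$.
\end{theorem}

The passage from preserved moduli to linearity is in the spirit of Wigner's
theorem. The closest result known to us is Fewster's classification
\cite{F13} of the locally covariant endomorphisms of free scalar fields, where
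linearity and covariance are among the assumptions.

Hydrodynamic variables are singular at some values of $\psi$, so they need a
separate remark. Let $d\ge3$, and let $\Phi$ be a smooth embedding of a
connected open set $W_0\subset W$ into a space of tensors. Require that
$\Phi(W_0)$ be invariant under $H$, and that (\ref{adm}) hold for local
solutions with values in $W_0$. The maps $F$ to be considered are then smooth
functions $W_0\to W$ which take local solutions to solutions and preserve $j$.
The value and the spatial derivatives of a solution at a point are arbitrary,
so (\ref{ham}) gives
\[
F'(w)\alpha^a=\alpha^aF'(w),\qquad F'(w)Bw=BF(w).
\]
By the first relation and the symmetry of the second derivative,
$F''(\alpha^1u,\alpha^2v)$ equals both $\alpha^1\alpha^2F''(u,v)$ and
$\alpha^2\alpha^1F''(u,v)$. Hence $F''=0$ and $F$ is affine. The identity
$|F(w)|=|w|$ makes it linear and orthogonal, and the second relation puts it
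in $K$. Thus all the restrictions on $H$ found below hold for such variables
too.

\section{Admissible groups}

Let $H$ be admissible, and let $s\in\tilde H$ cover $h$. The map
$\omega(h)^{-1/2}s_*^{-1}U_h$ is local and preserves the current. By
Theorem 1,
\[
U_h=\omega(h)^{1/2}\chi(s)\,s_*,\qquad\chi(s)\in K .
\]
We have $U_{hh'}=U_hU_{h'}$, so $\omega$ is multiplicative by (\ref{adm}).
The elements $\pm s$ cover the same $h$. Therefore
\begin{equation}
\chi:\tilde H\to K\ \mbox{ is a homomorphism},\qquad\chi(-1)=-1. \label{chi}
\end{equation}
Compensation of the spinor sign by an internal rotation is familiar from
topological twisting \cite{Wi} and from generalized spin structures
\cite{J09,HT}. Theorem 1 shows that nonlinear or differential substitutions
give no other possibility. We draw two consequences, neither of which needs
continuity of $\chi$.

(I) \emph{If $H$ contains the rotation group of a spacelike $p$-plane, then
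$K$ contains $p-1$ anticommuting elements with square $-1$.} In a suitable
frame they are $\chi(\gamma^1\gamma^a)$, $a=2,\dots,p$.

(II) \emph{$H$ does not contain the group $SO_0(1,2)$ of a timelike 3-plane.}
The preimage of this group is $SL(2,\R)$. A unipotent element $u$ of it is
conjugate to $u^{q^2}$ for every integer $q\ge1$. Taking $q=2$, we see that
the eigenvalues of $\chi(u)$ are permuted by $\lambda\mapsto\lambda^4$, so they
are roots of unity. The orthogonal operator $\chi(u)$ then has a finite order
$q$, and it is conjugate to $\chi(u)^{q^2}=1$. Unipotent elements generate
$SL(2,\R)$, so $\chi(-1)=1$, contrary to (\ref{chi}).

Now let $H$ be a connected admissible Lie subgroup which fixes no null
direction. Every invariant subspace is nondegenerate, since otherwise its
radical would be an invariant null line. So the space-time is an orthogonal
sum of irreducible subspaces. One of them, of dimension $1+p$, contains
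timelike vectors, and the others are spacelike. The case $p=1$ is impossible,
because such a plane contains invariant null lines. Let $p\ge2$. A connected
subgroup of $SO_0(1,p)$ which acts irreducibly is the whole group \cite{DO}.
By Levi's theorem, the Lie algebra of $H$ then contains a subalgebra which
projects isomorphically onto $\so(1,p)$. Being simple and noncompact, it acts
trivially on the spacelike summands. This contradicts (II). Hence $p=0$, and
we arrive at the following result.

\begin{theorem}
For $d\ge3$ and any $N$, the Lorentz group is not admissible. Every connected
admissible group fixes a timelike vector or a null direction.
\end{theorem}

Let us turn to the converse. The stabilizer of a timelike vector is
$SO(d-1)$. The stabilizer of the direction of a null vector $n$ is
$(\R_+\times SO(d-2))\ltimes\R^{d-2}$; its factors are boosts, rotations and
null rotations. Consider the groups
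\begin{equation}
H=L\subset SO(d-1)\qquad\mbox{or}\qquad
H=(\R_+\times L)\ltimes\R^{d-2},\quad L\subset SO(d-2), \label{model}
\end{equation}
with $L$ compact.

(III) \emph{If there is a continuous homomorphism $\chi:\tilde L\to K$ with
$\chi(-1)=-1$, the group (\ref{model}) is admissible. The description can be
taken linear and free of derivatives.}

The proof uses the old device of multiplying $\psi$ by constant spinors
(compare \cite{M00,Ak}). In the null case extend $\chi$ trivially to boosts
and null rotations. Let $\tilde H$ act on the dual space ${\cal A}^*$ by
$(s\ell)(a)=\ell(a\chi(s))$. Define the injection
\[
\iota:W\to W\otimes{\cal A}^*={\rm Hom}({\cal A},W),\qquad \iota(w)(a)=aw .
\]
It satisfies $s\,\iota(w)=\iota(\chi(s)sw)$ and commutes with $i\gamma^l$
acting on the factor $W$.

Put $W_+=W$ in the timelike case, and $W_+=\ker(n_l\gamma^l)$ in the null
case. This is a nonzero module over the Clifford algebra of the Euclidean
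space on which $L$ acts, so it is a faithful representation of $\tilde L$.
Every irreducible real representation of a compact group occurs in a tensor
power of a faithful real one. Since $-1$ acts on ${\cal A}^*$ as $-1$, the
$\tilde L$-module ${\cal A}^*$ embeds in a finite sum of odd powers
$W_+^{\otimes(2r+1)}$, say with $r\le r_0$. In the null case, null rotations
act trivially on $W_+$, and the boost $n\mapsto\lambda n$ acts on it as
$\lambda^{1/2}$. Multiply each summand by $n^{\otimes(r_0-r)}$, so that all of
them acquire the same factor $\lambda^{r_0+1/2}$.

Let $\Phi$ be the composition of $\iota$ with this embedding. Each component
of $T=\Phi\psi$ has an even number of spinor indices, so it is a tensor by the
Fierz decomposition. Conditions (\ref{adm}) hold, with $\omega=1$ in the
timelike case and $\omega=\lambda^{2r_0+1}$ in the null case. This proves
(III). The new equations are $i\gamma^l\partial_lT=mT$ and $T\in\Phi(W)$. The
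coefficients of the first one form a $G$-invariant tensor, so they are built
from the metric and the Levi-Civita tensor alone.

\section{The case of two-dimensional space-time}

Let $N=1$. In the representation used in \cite{R01}, a boost of rapidity
$\tau$ multiplies the components $\psi_\pm$ by $e^{\pm\tau/2}$. The quantities
$V_\pm=|\psi_\pm|\psi_\pm$ are then the light-cone components of a complex
vector, and they determine $\psi$. So the whole group $G$ is admissible, as
also follows from (III).

The same is seen in the usual polar variables. With
$\psi_\pm=|\psi_\pm|e^{i(\varphi\pm\theta/2)}$ we have
$j^0=|\psi_+|^2+|\psi_-|^2$ and $j^1=|\psi_-|^2-|\psi_+|^2$, and the Dirac
Lagrangian is
\[
{\cal L}=-m\sqrt{j^lj_l}\,\cos\theta-j^l\partial_l\varphi
+\tfrac12(j_0\partial_1\theta-j_1\partial_0\theta).
\]
It contains no constant vector. The phase chosen in \cite{R01} is that of
$(1+\gamma^0)\psi$, namely $\arg(\psi_++\psi_-)$. It changes under boosts, and
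the vector $f$ appears because this phase is treated as a scalar.

Thus in two dimensions no absolute object is needed besides the metric and
the orientations.

\section{The case of four-dimensional space-time}

Let $N=1$, so that $K=O(2)$. The only elements of $O(2)$ with square $-1$ are
the two rotations through a right angle, and they commute. By (I), the group
$SO(3)$ is not admissible. Its proper connected subgroups fix a spatial axis
as well as the time axis, and hence a null direction. By Theorem 2, every
connected admissible group fixes a null direction.

A null direction is also sufficient, and the description can be made explicit.
The Dirac equation is equivalent to the Klein--Gordon equation for one Weyl
half $\eta_{C'}$ of $\psi$; the other half is a first derivative of $\eta$
\cite{FG}. Write $n_{CC'}=o_C\bar o_{C'}$ and introduce the complex vector
$A_{CC'}=o_C\eta_{C'}$. For any complex vector $A$, one of the two dual parts
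of $n\wedge A$ is proportional to the symmetrized product of $\bar o_{B'}$ and
$o^CA_{CC'}$. It vanishes exactly when $A$ has the form $o_C\eta_{C'}$. With
the appropriate orientation, the Dirac equation therefore becomes
\begin{equation}
(\partial_l\partial^l+m^2)A_k=0,\qquad
n_kA_l-n_lA_k=i\varepsilon_{klpq}n^pA^q . \label{null}
\end{equation}
Both $\psi\mapsto A$ and its inverse are local, and (\ref{null}) contains only
the direction of $n$. If $h$ preserves this direction, then $so=\mu o$ with a
complex number $\mu$, and $U_h=\mu s_*$. So (\ref{adm}) holds with
$\omega=|\mu|^2$. The stabilizer of the direction is the four-parameter group
$SIM(2)$, known from very special relativity \cite{CG}. This completes the
classification.

\begin{theorem}
For one massive Dirac field in four dimensions, a connected Lie subgroup of
the Lorentz group is admissible if and only if it fixes a null direction. In
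particular, a null direction suffices and a timelike vector does not.
\end{theorem}

The least absolute object is thus a point of the celestial sphere, which has
two parameters. The pair $(f,z)$ of \cite{R01} has five. By Theorem 3, no
faithful description can discard $z$ and keep only $f$.

On the other hand, the value of $f$ is as arbitrary as that of $z$. The
substitution of \cite{R01} has the form
$\psi=e^{i\varphi}\Psi_{f,z}(j,S,\kappa)$. The current $j$, the spin
pseudovector $S$ and the angle $\kappa$ are functions of the bilinear
covariants. They do not depend on $(f,z)$, and they determine $\psi$ up to a
phase. So, locally where both substitutions are regular,
$\Psi_{f',z'}=e^{i\vartheta}\Psi_{f,z}$ with a real function
$\vartheta(j,S,\kappa)$. The change $\varphi'=\varphi-\vartheta$ turns the
Lagrangian with $(f,z)$ into the one with $(f',z')$, since both equal the
Dirac Lagrangian of the same $\psi$.

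\section{The case of space-time of arbitrary dimension}

We first ask when one timelike vector, or one null direction, suffices. Put
$p=d-1$ in the first case and $p=d-2$ in the second. By (I), it is necessary
that $K$ contain $p-1$ anticommuting elements with square $-1$. Such elements
define a representation of the even Clifford algebra of $\R^p$. Its
restriction to $Spin(p)$ takes values in $K$ and sends $-1$ to $-1$. By (III),
the condition is also sufficient.

For $p-1=1,\dots,9$ the algebra in question is \cite[Ch.~I]{LM}
\[
\C,\quad\HH,\quad\HH\oplus\HH,\quad\HH(2),\quad\C(4),\quad\R(8),\quad
\R(8)\oplus\R(8),\quad\R(16),\quad\C(16),
\]
and eight more generators multiply the size of the matrices by 16. By
(\ref{K}), this algebra must act linearly on $\R^{2N}$, $\C^N$ or $\HH^N$. The
generators can always be made unitary by averaging the scalar product.
Counting the dimensions of the irreducible modules gives the answer.

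\begin{theorem}
A timelike vector, respectively a null direction, suffices for $N$ massive
Dirac fields if and only if $N$ is a multiple of the number in the table
\[
\begin{array}{l|cccccccccc}
d & 2&3&4&5&6&7&8&9&10&11\\ \hline
\mbox{timelike vector} & 1&1&2&2&2&4&8&8&8&16\\
\mbox{null direction} & 1&1&1&2&1&2&4&8&4&8
\end{array}
\]
For $d\ge4$, both numbers are multiplied by 16 when $d$ is increased by 8.
\end{theorem}

For one field, a more complicated object is therefore needed in most
dimensions. Let us find how symmetric it can be. Define
\[
\begin{array}{c|ccccccccccc}
q&0&1&2&3&4&5&6&7&8&9&\ge10\\ \hline
\beta(q)&0&0&1&3&6&6&9&14&21&21&[q/2]^2
\end{array}
\]
This function is nondecreasing, and $0\le\beta(q)-[q/2]^2\le5$. It satisfies
\begin{equation}
\beta(a)+\beta(b)\le\beta(a+b). \label{super}
\end{equation}
For $\min(a,b)\le1$ this is monotonicity. For $[a/2][b/2]\ge5$ it follows from
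the cross term in $([a/2]+[b/2])^2$. In the remaining cases $a,b\le9$, and it
is read off the table.

We need the following estimate. \emph{If a subalgebra
$\mathfrak l\subset\so(q)$ does not contain the rotation algebra of any
5-plane, then}
\begin{equation}
\dim\mathfrak l\le\beta(q). \label{bound}
\end{equation}
To prove it, split $\R^q$ into orthogonal irreducible blocks. Call a block of
dimension $p$ \emph{full} if $p\ge5$ and the image of $\mathfrak l$ on it is
all of $\so(p)$. On any other block the image has dimension at most
$\beta(p)$. This is clear for $p\le4$. For $p\ge5$ there are three cases.

1. The block is not absolutely irreducible. Then the image lies in
$\mathfrak u(p/2)$, which has dimension $(p/2)^2$.

2. The block is absolutely irreducible, so that the image is semisimple, but
the image is not simple. Then $\C^p=\C^a\otimes\C^b$ with $2\le a\le b$, and
the factors are both orthogonal or both symplectic. The dimension is at most
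$a(a+1)/2+b(b+1)/2$. If $a=2$, then $b$ is even, $b\ge4$, and this is at most
$b^2$. If $a\ge3$, it is at most $b(b+1)\le[3b/2]^2$. Neither bound exceeds
$[p/2]^2$.

3. The block is absolutely irreducible and the image is simple. If its
dimension is at most $p$, we use $p\le\beta(p)$. The irreducible
representations whose dimension is less than that of the simple algebra are
classified in \cite{AVE}. The orthogonal ones with image different from
$\so(p)$ are those of $G_2$, $Spin(7)$, $Spin(9)$, $F_4$ and $Sp(r)$, $r\ge3$,
with
\[
(p,\dim)=(7,14),\ (8,21),\ (16,36),\ (26,52),\ (2r^2-r-1,\,2r^2+r).
\]
All satisfy $\dim\le\beta(p)$; in the last family $p\ge14$ and $\dim\le2p$.

Let $q'$ be the total dimension of the blocks which are not full. By
(\ref{super}), the image of $\mathfrak l$ on their sum has dimension at most
$\beta(q')$. The kernel acts faithfully on the sum of the full blocks. On a
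full block the centre of $\mathfrak l$ acts trivially, and exactly one simple
ideal acts nontrivially. So the kernel is a sum of ideals $\so(p)$, $p\ge5$,
which act on disjoint sets of full blocks. By the hypothesis, each of them
acts on at least two blocks of dimension $p$, and its dimension is
$p(p-1)/2\le\beta(2p)$. One more application of (\ref{super}) gives
(\ref{bound}).

Now let $N=1$, and let $H$ be connected and admissible, with Lie algebra
$\mathfrak h$. The groups $O(2)$, $U(1)$ and $Sp(1)$ contain at most three
anticommuting elements with square $-1$. By (I), $H$ does not contain the
rotation group of a spacelike 5-plane. By Theorem 2 there are two
possibilities (for $d=2$ the second always holds).

If $H$ fixes a timelike vector, then $\dim H\le\beta(d-1)$ by (\ref{bound}).

If $H$ fixes a null direction, let $\mathfrak l$ be the projection of
$\mathfrak h$ to $\so(d-2)$. The kernel of the projection is solvable and has
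dimension at most $d-1$. Suppose that $\mathfrak l$ contained the rotation
algebra of a 5-plane. By the Levi--Malcev theorem, $\mathfrak h$ would contain
a conjugate of it, which is excluded. Hence
\begin{equation}
\dim H\le d-1+\beta(d-2). \label{max}
\end{equation}
This bound exceeds the timelike one, because $\beta(q)-\beta(q-1)<q$.

For $d=5$ we have $K=U(1)$, and (I) excludes even the rotation group of a
3-plane. A proper subalgebra of $\so(4)$ has dimension at most 4, and one of
$\so(3)$ has dimension at most 1. The same argument gives $\dim H\le4$ in the
timelike case and $\dim H\le5$ in the null case.

These bounds are attained by $H=(\R_+\times L)\ltimes\R^{d-2}$. By (III), it
is enough to exhibit $L$ and $\chi$.
\begin{itemize}
\item For $d=6,7$ take $L=SO(4)$. Let $\chi$ be a projection of
$Spin(4)=Sp(1)\times Sp(1)$ onto $K=Sp(1)$.
\item For $d=9$ take $L=G_2\subset SO(7)$. For $d=10,11$ take
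$L=Spin(7)\subset SO(8)$. These groups are simply connected, so
$\tilde L=L\times\{\pm1\}$. Let $\chi$ be the projection onto $\{\pm1\}$.
\item For all other $d$ take $L=U([d/2]-1)$. Let $\chi$ be the character
$\sqrt{\det}$ of $\tilde L$, with values in the phases $U(1)\subset K$.
\end{itemize}
Closely related groups occur as Lorentzian holonomy groups with a parallel
spinor \cite{BLL}. The dimension of $H$ is $d-1+\dim L$, which equals 5 for
$d=5$ and the right side of (\ref{max}) otherwise. We have obtained the final
result.

\begin{theorem}
For one massive Dirac field, the largest dimension of an admissible Lie
subgroup of $G$ is $r^2$ if $d=2r$, and $r^2+1$ if $d=2r+1$, with five
exceptions:
\[
\begin{array}{c|ccccc}
d&6&7&9&10&11\\ \hline
\max\dim H&11&12&22&30&31
\end{array}
\]
The maximum is attained by a linear description. A connected group which
attains it fixes a null direction and fixes no timelike vector.
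\end{theorem}

\section{Concluding remark}

For $d\ge3$ the absolute object cannot be removed, but it can be moved at
will. If $\Phi$ is a tensor description, then $\Phi'=h_*\Phi s_*^{-1}$ is a
description whose absolute objects are transformed by $h$. The local change
$\Phi'\Phi^{-1}$ leaves $\psi$, and hence every observable, unchanged. The
whole group $\tilde G$ acts on ${\cal T}$ by the symmetries
$\Phi s_*\Phi^{-1}$. So the Dirac equation is relativistic in every
description. The absolute objects only determine which Lorentz transformations
can be carried out by the tensor law. Massless fields, external fields and
changes of variables of infinite range have not been considered here.

\end{document}
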